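\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Dvoretzky--Hanani theorem for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in any product of elements of a $d$-dimensional Lie group, each within a small distance $\delta$ of the identity, one can invert some of the factors so that all partial products stay within distance $C_d\delta$ of the identity. The bound does not depend on the number of factors. It follows that in every metrizable locally compact group, every sequence tending to the identity can be given exponents $\pm1$ for which the infinite product converges. This extends the sign theorems of Dvoretzky--Hanani and B\'ar\'any--Grinberg to non-commutative groups. The statement fails for diffeomorphisms of the torus.

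We give two applications. The steps of any polygonal path can be signed so that its iterated integrals up to a given order are bounded independently of its length. The angles in any product of unitary matrices of fixed size can be rounded to a grid with a total error of the order of the mesh.
\end{abstract}

\noindent\textbf{AMS classification:} 22E15, 40A20, 11K38, 60L10

\section{Introduction}

The problem of choosing signs so that a sum stays small goes back to Dvoretzky and Hanani (\cite{DH}). They proved that every sequence of complex numbers tending to zero can be signed so that the resulting series converges. This remains true in every finite-dimensional normed space, in a quantitative form. B\'ar\'any and Grinberg (\cite{BG}) showed that for vectors $v_1,\dots,v_n$ of norm at most $\delta$ in dimension $d$, there are signs $\eps_i=\pm1$ with
\begin{align}\label{BG}
\max_{i\le n}\|\eps_1v_1+\cdots+\eps_iv_i\|\le(2d-1)\delta .
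\end{align}
The essential feature of \eqref{BG} is that $n$ does not appear on the right. The best constant is a much studied quantity in discrepancy theory (\cite{LM}, \cite{BN}).

Conditionally convergent series in topological groups have been considered since Ulam (\cite{U}) asked for extensions of the closely related L\'evy--Steinitz rearrangement theorem. We refer to \cite{Ban} and \cite{Bk} for the abelian theory. The sign problem makes sense in any topological group: given $g_n\to1$, can one choose exponents $\eps_n=\pm1$ so that $g_1^{\eps_1}g_2^{\eps_2}\cdots$ converges? For locally compact abelian groups this reduces to \eqref{BG}. In a Lie group, random signs succeed when $\sum\|\log g_n\|^2<\infty$; see Maksimov (\cite{M}) for three-series theorems in groups. For arbitrary null sequences we know of no earlier answer, even in the Heisenberg group or in $SO(3)$, although we have not seen the question posed in print.

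To see the difficulty, recall that \eqref{BG} is proved by moving fractional signs along linear relations between the $v_i$, which leaves their sum unchanged. In a group such a move has a cost. If $v_1+v_2+v_3=0$ in the Heisenberg algebra, then
\begin{align*}
e^{sv_1}e^{sv_2}e^{sv_3}=\exp\big(\tfrac12s^2[v_1,v_2]\big).
\end{align*}
The error points in the same direction for both signs of $s$. It is only of order $\delta^2$, but such errors can add up over arbitrarily many steps, in a direction to which none of the $v_i$ is close.

In this article, we gain control of one direction at a time. We cut the sequence into blocks whose product can be steered, with a small relative error, to any point of a ball in some $k$-dimensional subspace $E$. We then raise $k$ from $0$ to $d$. Errors along $E$ are corrected by the next block, while errors transversal to $E$ accumulate. They are small compared with the transversal displacement that we can produce on purpose, using the variation of $E$ from block to block and the failure of $E$ to be a subalgebra. So by the time the errors matter, a new direction has become available. This comparison must hold in each direction separately, however little happens in that direction. We achieve this by proving the estimates for a block in many norms at once, and then applying them in a norm that magnifies the transversal directions.

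Call a norm on a Lie algebra a \emph{Lie norm} if $\|[x,y]\|\le\|x\|\|y\|$. In finite dimension, every norm has a multiple with this property. Our results are as follows.

\begin{theorem}\label{main}
For every $d$ there is a constant $C_d$ with the following property. Let $G$ be a Lie group of dimension $d$, with a Lie norm on its Lie algebra $\g$. Let $v_1,\dots,v_n\in\g$ satisfy $\|v_i\|\le\delta\le1/C_d$. Then there are signs $\eps_1,\dots,\eps_n$ and elements $X_1,\dots,X_n\in\g$ such that
\begin{align*}
e^{\eps_1v_1}\cdots e^{\eps_iv_i}=e^{X_i},\qquad\|X_i\|\le C_d\,\delta,\qquad i=1,\dots,n .
\end{align*}
\end{theorem}

\begin{theorem}\label{DHG}
Let $G$ be a metrizable locally compact group, and let $g_n\to1$ in $G$. Then there are signs $\eps_n$ such that $g_1^{\eps_1}g_2^{\eps_2}\cdots g_n^{\eps_n}$ converges as $n\to\infty$.
\end{theorem}

Both theorems are proved in section 4.2. Before that, we comment on their scope.

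\begin{remark}
The constant $C_d$ is the same for all groups of dimension $d$, and the order $\delta$ is clearly optimal. Our constant is far larger than the one in \eqref{BG}, and we have not tried to optimize it.
\end{remark}

\begin{remark}
Neither metrizability nor local compactness can be dropped from Theorem \ref{DHG}. In particular, it fails in the group of smooth area-preserving diffeomorphisms of the two-dimensional torus. See Example \ref{counter}.
\end{remark}

The paper is organized as follows. Section 2 recalls the Baker--Campbell--Hausdorff product and introduces the magnifying norms. Section 3 defines steerable blocks and constructs the signs that lead from dimension $k$ to dimension $k+1$. Section 4 contains the estimates for this construction and the proofs of the two theorems. Section 5 gives applications to signatures of paths and to products of unitary matrices. Three elementary facts from linear algebra are proved in the appendix.

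\medskip

\noindent\textsc{Notations.} The letter $C$ denotes constants that depend only on $d$ and may differ between occurrences. We call a compact, convex, centrally symmetric set a \emph{body}; it may have empty interior. For a set $Z$ and a seminorm $q$ we write $q(Z)=\sup_{z\in Z}q(z)$.

\section{Elements from Lie theory}

Let $\g$ be a real Lie algebra of dimension $d$. The maximum of two Lie norms is a Lie norm, and so is any multiple of a Lie norm by a factor at least $1$. Given a Lie norm $\|\cdot\|$, John's theorem provides a Euclidean norm with $\sqrt d\,\|x\|\le|x|\le d\|x\|$, and this is again a Lie norm. It therefore suffices to prove Theorem \ref{main} for a Euclidean Lie norm $|\cdot|$, which we now fix.

We write $B$ for its unit ball, and $B_E=B\cap E$ for a subspace $E$. If $\Phi$ is a linear or bilinear map with values in $\g$ and $\|\cdot\|$ is any norm, then $\|\Phi\|$ denotes the supremum of the norms of its values \emph{on arguments in $B$}.

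Let $x*y$ denote the Baker--Campbell--Hausdorff series; see \cite[Chapters II and III]{Bou}. It converges absolutely whenever $\|x\|+\|y\|<\log2$ in some Lie norm, and then $e^{x*y}=e^xe^y$. The operation $*$ is associative on a ball whose radius is an absolute constant. In Dynkin's form of the series, every term of degree at least two is an iterated bracket ending in $[x,y]$. Hence, in any Lie norm and for $\|x\|,\|y\|\le\frac14$,
\begin{align}\label{BCH}
\|x*y-x-y\|\le C\|[x,y]\|,\qquad
\big\|x*y-x-y-\tfrac12[x,y]\big\|\le C(\|x\|+\|y\|)\|[x,y]\| .
\end{align}
By induction on $n$, if $s=\sum_i\|x_i\|$ is smaller than an absolute constant, then
\begin{align}\label{prod}
\|x_1*\cdots*x_n\|\le2s,\qquad\Big\|x_1*\cdots*x_n-\sum_ix_i\Big\|\le Cs^2 .
\end{align}

The next lemma says that the directions transversal to an approximate subalgebra can be magnified. It is a quantitative form of the contraction of In\"on\"u and Wigner (\cite{IW}). Let $\|\cdot\|\ge|\cdot|$ be a Lie norm, let $\Pi$ be the orthogonal projection onto a subspace $E$, and let $Q=1-\Pi$. Set
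\begin{align}\label{defs}
\beta(x,y)=Q[\Pi x,\Pi y],\qquad\mu=\|\Pi\|,\qquad\kappa=\|\beta\|+\mu|\beta|,\qquad q(x)=\|Qx\|+\mu|Qx| .
\end{align}
Note that $|\beta|\le1$, and that $\beta=0$ exactly when $E$ is a subalgebra.

\begin{lemma}\label{magnify}
For all $x,y\in\g$, we have
\begin{align}\label{mixed}
q\big([x,y]-[\Pi x,\Pi y]\big)\le3\mu\big(|x|q(y)+|y|q(x)\big)+3q(x)q(y).
\end{align}
Moreover, $\nu(x)=\max\{\alpha|x|,\gamma q(x)\}$ is a Lie norm whenever $\alpha\ge1$, $\gamma>0$ and
\begin{align}\label{cond}
\frac{\gamma\kappa}{\alpha^2}+\frac{6\mu}{\alpha}+\frac3\gamma\le1 .
\end{align}
\end{lemma}

\begin{proof}
For every $w$ we have $q(w)\le\|w\|+2\mu|w|$ and $|Qw|\le\|Qw\|\le q(w)$. Therefore
\begin{align*}
q([\Pi x,Qy])&\le\mu|x|\|Qy\|+2\mu|x||Qy|\le3\mu|x|q(y),\\
q([Qx,Qy])&\le\|Qx\|\|Qy\|+2\mu|Qx||Qy|\le3q(x)q(y),
\end{align*}
which gives \eqref{mixed}. Since $q([\Pi x,\Pi y])\le\kappa|x||y|$, it follows that $\gamma q([x,y])$ is at most $\nu(x)\nu(y)$ times the left hand side of \eqref{cond}. Finally, $\alpha|[x,y]|\le\nu(x)\nu(y)/\alpha$.
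\end{proof}

\section{Steerable blocks}

Let $v_1,\dots,v_n\in\delta B$. A \emph{signing} of an interval of indices $\{i_0,\dots,i_1\}$ is a choice of $\eps_i=\pm1$ on it. Its \emph{partial products} are the elements $(\eps_{i_0}v_{i_0})*\cdots*(\eps_iv_i)$, formed from left to right, and its \emph{product} is the last of these. All partial products below are bounded by a constant times $\delta$, so they are well defined for small $\delta$. All random variables take finitely many values, and bounds on them hold for every outcome.

We fix the constants
\begin{align*}
A=4d,\qquad\theta=\frac1{128d}.
\end{align*}
A \emph{parameter set} consists of five positive numbers $\eta,M,t,\bar r,\bar\rho$. We write $r=\bar r\delta$ and $\rho=\bar\rho\delta$.

\begin{definition}\label{block}
An interval of indices is a \emph{$k$-block} if there are a $k$-dimensional subspace $E$ and a body $K$ with $rB_E\subset K\subset ArB$ such that the following holds. For every $c\in K$ there is a random signing of the interval, with product $z$, such that
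\begin{enumerate}
\item[(a)] all partial products lie in $\rho B$;
\item[(b)] $|z-c|\le\eta r$;
\item[(c)] for every Lie norm with $\|K\|\le t$, we have $\|z\|\le M\|K\|$ and $\|\E z-c\|\le\eta\|K\|$.
\end{enumerate}
We call $K$ the \emph{range} of the block and $c$ the \emph{target}.
\end{definition}

We say that a parameter set has property $P_k$ if the following is true for all $\delta$ below a threshold that depends only on $d$ and the parameter set. In every $d$-dimensional Lie algebra with a Euclidean Lie norm, every finite sequence in $\delta B$ can be cut into consecutive $k$-blocks, followed by a possibly empty \emph{remainder} which has a signing satisfying (a).

\begin{example}\label{zero}
A single vector $v$ is a $0$-block with range $K=[-v,v]$: for $c\in K$, take $z=\pm v$ with mean $c$. Hence, for every $\eta\in(0,1]$, the parameter set with $M=t=\bar\rho=1$ and $\bar r=2/\eta$ has property $P_0$.
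\end{example}

The heart of the paper is the following induction step.

\begin{prop}\label{step}
There is a constant $C_*\ge1$, depending only on $d$, such that the following holds. If $k<d$ and a parameter set with $\eta\le\frac1{16}$ has property $P_k$, then some parameter set with $\eta'=C_*\eta$ has property $P_{k+1}$.
\end{prop}

We set up its proof in this section and complete it in the next. Fix the given parameter set and an integer
\begin{align}\label{m}
m\ge\max\{A^2/t,\ 1/\eta\}.
\end{align}
Three further quantities are chosen in this order. First comes $L=\bar L\delta$, with $\bar L$ so large that in particular $L\ge(3m+2)Ar$. Then comes a small number $t'$, with $m^2t'\le1$ in particular. Last, $\delta$ is taken so small that $L\le t'$.

Constants denoted by $\Lambda$ may depend on $d$, $m$ and the given parameter set, but not on $\bar L$. Constants denoted by $\Gamma$ may also depend on $\bar L$. Neither depends on $t'$, $\delta$, the Lie algebra or the sequence.

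\subsection{The new range}

Cut the sequence into $k$-blocks and a remainder. Group the blocks into \emph{windows} of $3m$ consecutive blocks, leaving fewer than $3m$ blocks at the end.

Consider a string of consecutive windows, and number its blocks $j=1,\dots,N$. Let $E_j$ and $K_j$ be their subspaces and ranges, and put $E_{N+1}=\{0\}$. Let $\Pi_j,Q_j,\beta_j$ be the maps associated with $E_j$ in section 2. A window $J$ used as a subscript of $E$, $\Pi$, $\beta$ or $\kappa$ stands for the last index of $J$. Define
\begin{align*}
s_j&=|Q_{j+1}K_j|, & V_j&=Q_{j+1}K_j+s_jB_{E_{j+1}},\\
\sigma_J&=m^2r^2|\beta_J|, & U_J&=m^2r^2\operatorname{conv}\beta_J(B,B)+\sigma_JB_{E_J}.
\end{align*}
All $V_j$ and $U_J$ are bodies, and $V_N=K_N$. We have $s_j\le Ar$ and $\sigma_J\le r$. Set
\begin{align*}
S=\sum_{j<N}s_j+\sum_J\sigma_J,\qquad K'=\theta\Big(\sum_{j\le N}V_j+\sum_JU_J\Big),\qquad r'=\frac{\theta L}{d}.
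\end{align*}
We call the string a \emph{run} if $S+Ar\le2L$, and a \emph{complete run} if in addition $S\ge L$. Appending a window increases $S$ by at most $3mAr+r$. By stopping each time $S$ reaches $L$, we can therefore cut the windows into complete runs, followed by at most one incomplete run. We will show that complete runs are $(k+1)$-blocks with range $K'$.

\begin{lemma}\label{range}
For every run, $K'\subset Ar'B\subset LB$. For a complete run, $K'\supset r'B_{E'}$ for some subspace $E'$ of dimension $k+1$.
\end{lemma}

\begin{proof}
We have $|K'|\le\theta(2S+Ar)\le4\theta L=Ar'$. For $j<N$, the body $V_j$ is the sum of $s_jB_{E_{j+1}}$ and a body containing a vector of length $s_j$ orthogonal to $E_{j+1}$. So it contains a $(k+1)$-dimensional ball of radius $s_j$ centered at $0$. In the same way, $U_J$ contains such a ball of radius $\sigma_J$. Now apply Lemma \ref{app}(ii).
\end{proof}

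\subsection{The new signing}

Fix a run and a target $c'\in K'$. By the definition of $K'$, we can write
\begin{align}\label{target}
c'=\sum_j(Q_{j+1}u_j+p_j)+\frac{m^2}2\sum_J\E\,\beta_J(x_J,x_J'),
\end{align}
with the following ingredients.
\begin{itemize}
\item The vectors $u_j\in\theta K_j$ are deterministic.
\item The vectors $p_j\in E_{j+1}$ are deterministic. Each is the sum of an element of $\theta s_jB_{E_{j+1}}$ and, if $j+1$ is the last index of a window $J$, an element of $\theta\sigma_JB_{E_J}$.
\item The pairs $(x_J,x_J')$ are independent random pairs of vectors in $E_J$, of length at most $\sqrt{2\theta}\,r\le r/8$.
\end{itemize}
In particular $|u_j|\le r/32$, $|p_j|\le r/16$ and $p_N=0$. Let $\xi_J$ be uniform random signs, independent of each other and of the pairs.

As is classical in control theory (see for instance \cite{SL}), we produce the brackets in \eqref{target} by going around loops. In the window $J=\{i+1,\dots,i+3m\}$, let $\ell_i,\dots,\ell_{i+3m}$ run around the triangle
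\begin{align*}
0\to mx_J\to mx_J'\to0,
\end{align*}
with $m$ equal steps on each side. For $j\in J$, put
\begin{align*}
T_j=\Pi_j\Pi_{j-1}\cdots\Pi_{i+1},\qquad b_j=\xi_JT_j\ell_j,\qquad\hat b_j=\xi_JT_j\ell_{j-1}.
\end{align*}
The vectors $b_j$ and $\hat b_j$ lie in $E_j$ and have length at most $mr/8$. Moreover, $|b_j-\hat b_j|\le r/4$, $\hat b_1=0$, and $\hat b_{j+1}=\Pi_{j+1}b_j$ for $j<N$. The last identity also holds at the end of a window, where both sides vanish.

We now sign the blocks one after the other. Start with $a_0=0$. Given $a_{j-1}\in E_j$, give block $j$ the target
\begin{align*}
c_j=u_j+b_j-a_{j-1}.
\end{align*}
Sign it as in Definition \ref{block}, using fresh randomness, and let $z_j$ be its product. Then set
\begin{align*}
y_j=a_{j-1}*z_j,\qquad a_j=\Pi_{j+1}y_j-p_j,\qquad f_j=y_j*(-a_j).
\end{align*}
Thus $a_j\in E_{j+1}$ is the part that is handed on to the next block, and $f_j$ is the part that is kept. Note that $a_N=0$.

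Write $h_1=0$ and $h_{j+1}=\Pi_{j+1}u_j-p_j$. These vectors are deterministic, and $|h_j|\le3r/32$.

\begin{lemma}\label{welldef}
If $\delta$ is small, then for $j=1,\dots,N$ we have $c_j\in K_j$ and
\begin{align*}
|a_{j-1}-\hat b_j-h_j|\le2\eta r,\qquad|a_{j-1}|\le mr,\qquad|z_j|\le Cr .
\end{align*}
\end{lemma}

\begin{proof}
The first inequality is trivial for $j=1$. Suppose it holds for $j$. It implies the second one, and also
\begin{align*}
|b_j-a_{j-1}|\le\tfrac r4+\tfrac{3r}{32}+2\eta r\le\tfrac r2 .
\end{align*}
Hence $b_j-a_{j-1}\in\frac12K_j$, and so $c_j\in K_j$. Property (b) gives $|z_j-c_j|\le\eta r$, and thus $|z_j|\le Cr$. By \eqref{BCH},
\begin{align*}
|y_j-u_j-b_j|\le\eta r+Cmr^2\le2\eta r .
\end{align*}
Applying $\Pi_{j+1}$ gives the first inequality for $j+1$.
\end{proof}

\section{Main estimates}

Throughout section 4.1 we fix a run, a target $c'\in K'$, a Lie norm $\|\cdot\|\ge|\cdot|$ and a number $\tau$ with
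\begin{align}\label{tau}
\max\{\|K'\|,L\}\le\tau\le t' .
\end{align}
By Lemma \ref{range}, the Euclidean norm with $\tau=L$ is an admissible choice. The signing of section 3.2 does not depend on the norm. We write $O(\lambda)$ for a vector whose norm $\|\cdot\|$ is at most $C\lambda$, and we assume without further mention that $t'$ is small.

\subsection{Transversal estimates}

Let $\mu_j,\kappa_j,q_j$ be the quantities \eqref{defs} for the subspace $E_j$, and let $\bar\mu=\max\{1,\mu_1,\dots,\mu_N\}$. Both summands in the definition of $V_j$ are contained in $V_j$, and likewise for $U_J$. Hence
\begin{align}\label{qK}
q_{j+1}(K_j)\le2\|V_j\|,\qquad m^2r^2\kappa_J\le2\|U_J\| .
\end{align}
The errors made by block $j$ will be measured by
\begin{align*}
\omega_j=\|V_j\|+mr^2\kappa_{j+1}.
\end{align*}
We first show that these numbers have a sum of order $\tau$, however large $N$ is.

\begin{lemma}\label{sums}
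We have $|\Pi_j-\Pi_{j+1}|\le2s_j/r$ for $j<N$, and
\begin{align*}
\bar\mu r\le C\tau,\qquad r^2\sum_{j<N}\|\beta_j-\beta_{j+1}\|\le C\tau^2,\qquad\sum_j\omega_j+\sum_J\|U_J\|\le C\tau .
\end{align*}
\end{lemma}

\begin{proof}
Lemma \ref{app}(i) gives $\sum_j\|V_j\|+\sum_J\|U_J\|\le C\tau$. Splitting $x\in rB_{E_j}\subset K_j$ as $Q_{j+1}x+\Pi_{j+1}x$, we get $\mu_jr\le\|V_j\|+\mu_{j+1}r$. Since $\mu_{N+1}=0$ and $r\le\tau$, this proves $\bar\mu r\le C\tau$.

For $j<N$, consider
\begin{align*}
\Delta=\Pi_j-\Pi_{j+1}=Q_{j+1}\Pi_j-\Pi_{j+1}Q_j .
\end{align*}
The first term on the right maps $rB$ into $Q_{j+1}K_j$, so its Euclidean operator norm is at most $s_j/r$. By Lemma \ref{app}(iii), the second term has the same operator norm, so it maps $rB$ into $s_jB_{E_{j+1}}$. Hence $r|\Delta|\le2s_j$ and $r\|\Delta\|\le2\|V_j\|$.

For $x,y\in B$, the vector $D=[\Pi_jx,\Pi_jy]-[\Pi_{j+1}x,\Pi_{j+1}y]$ satisfies $\|D\|\le2\bar\mu\|\Delta\|$ and $|D|\le2|\Delta|$. Moreover,
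\begin{align*}
(\beta_j-\beta_{j+1})(x,y)=D-\Pi_jD-\Delta[\Pi_{j+1}x,\Pi_{j+1}y].
\end{align*}
It follows that $\|\beta_j-\beta_{j+1}\|\le5\bar\mu\|\Delta\|$ and $|\beta_j-\beta_{j+1}|\le3|\Delta|$. We also have $|\mu_j-\mu_{j+1}|\le\|\Delta\|$. Therefore
\begin{align*}
r^2\big(\|\beta_j-\beta_{j+1}\|+|\kappa_j-\kappa_{j+1}|\big)\le C\bar\mu r^2\|\Delta\|\le C\tau\|V_j\| .
\end{align*}
Summing over $j$ gives the claimed bound for the $\beta_j$, and the same bound for the $\kappa_j$. Finally, we compare each $\kappa_j$ with the value at the end of its window and use \eqref{qK}:
\begin{align*}
\sum_{j\le N}mr^2\kappa_j\le3\sum_Jm^2r^2\kappa_J+Cm^2\tau^2\le C\tau .
\end{align*}
Since $\kappa_{N+1}=0$, this bounds $\sum_j\omega_j$.
\end{proof}

Let $\mathcal F_j$ be the $\sigma$-field generated by all the $x_J,x_J',\xi_J$ and by the signings of the first $j$ blocks. Put $\bar z_j=\E[z_j\mid\mathcal F_{j-1}]$. The next lemma is the place where property (c) is used.

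\begin{lemma}\label{onestep}
For every $j$, we have
\begin{gather}
q_{j+1}(z_j)\le2M\omega_j,\qquad q_{j+1}(\bar z_j-c_j)\le2\eta\,\omega_j,\label{trans}\\
Q_{j+1}y_j=Q_{j+1}(a_{j-1}+z_j)+\tfrac12\beta_{j+1}(a_{j-1},z_j)+O(\eta\,\omega_j).\label{expand}
\end{gather}
\end{lemma}

\begin{proof}
We drop the subscript $j+1$ from $\Pi,q,\mu,\kappa$, and write $a=a_{j-1}$, $z=z_j$. Take any $\omega$ with $\omega_j<\omega\le\omega_j+\tau$, so that $\omega\le C\tau$. It suffices to prove the bounds with $\omega$ in place of $\omega_j$. We apply Lemma \ref{magnify} to $E_{j+1}$ twice.

First take $\alpha=t/(Ar)$ and $\gamma=t/(2\omega)$. Then $\alpha\ge1$, and by \eqref{m},
\begin{align*}
\frac{\gamma\kappa}{\alpha^2}=\frac{A^2r^2\kappa}{2t\omega}\le\frac{A^2}{2mt}\le\frac12,\qquad\frac{6\mu}\alpha+\frac3\gamma\le\frac{C\tau}t\le\frac12 .
\end{align*}
So $\nu$ is a Lie norm. By \eqref{qK} and $K_j\subset ArB$, we have $\nu(K_j)\le t$. Property (c) of block $j$ gives $\nu(z)\le Mt$ and $\nu(\bar z_j-c_j)\le\eta t$. Dividing by $\gamma$ proves \eqref{trans}.

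Next take $\alpha=\tau^{1/3}/r$ and $\gamma=\tau^{2/3}/(3\omega)$. Again $\alpha\ge1$. The three terms in \eqref{cond} are at most $\frac13$, $C\tau^{2/3}$ and $C\tau^{1/3}$, so this $\nu$ is also a Lie norm. Since $a\in mrB_{E_j}\subset mK_j$, we have $q(a)\le2m\omega$. Together with Lemma \ref{welldef} and \eqref{trans}, this gives $\nu(a),\nu(z)\le\Lambda\tau^{1/3}$. Applying \eqref{BCH} in the norm $\nu$, we obtain
\begin{align*}
q\big(y_j-a-z-\tfrac12[a,z]\big)\le\Lambda\tau/\gamma\le\Lambda\tau^{1/3}\omega .
\end{align*}
By \eqref{mixed} and Lemma \ref{sums}, we also have $q([a,z]-[\Pi a,\Pi z])\le\Lambda\tau\omega$. Both bounds are at most $\eta\omega$ for small $t'$, which proves \eqref{expand}.
\end{proof}

We can now compute the product of the whole run.

\begin{prop}\label{total}
All partial products of the signing of section 3.2 lie in $\Lambda LB$. Its product is
\begin{align*}
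z'=c'+W+O(\eta\tau),
\end{align*}
where the random vector $W$ does not depend on the norm and satisfies
\begin{align*}
\E W=0,\qquad\|W\|\le\Lambda\tau,\qquad\E|W|^2\le\Lambda rL .
\end{align*}
\end{prop}

\begin{proof}
\textbf{Step 1: reduction to a sum.} Let $w_j=y_j-a_j=Q_{j+1}y_j+p_j$. By Lemmas \ref{welldef} and \ref{onestep}, we have $\|Q_{j+1}y_j\|\le\Lambda\omega_j$. By the choice of the $p_j$ and Lemma \ref{sums}, we have $\sum_j\|p_j\|\le C\tau$. Hence $\sum_j\|w_j\|\le\Lambda\tau$. Since $\|a_j\|\le\bar\mu mr\le\Lambda\tau$, the estimate \eqref{BCH} gives
\begin{align*}
\|f_j-w_j\|\le C\|[w_j,a_j]\|\le\Lambda\tau\|w_j\| .
\end{align*}
In particular $\sum_j\|f_j\|\le\Lambda\tau$. From $a_{j-1}*z_j=f_j*a_j$ we get, by induction,
\begin{align*}
z_1*\cdots*z_j=f_1*\cdots*f_j*a_j .
\end{align*}
In the Euclidean norm, \eqref{prod} and property (a) of the blocks now show that all partial products lie in $\Lambda LB$. In the norm $\|\cdot\|$, \eqref{prod} and $a_N=0$ give
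\begin{align}\label{sum}
z'=\sum_j(Q_{j+1}y_j+p_j)+O(\Lambda\tau^2).
\end{align}

\textbf{Step 2: the terms in \eqref{expand}.} Put $n_j=Q_{j+1}(z_j-\bar z_j)$. Since $a_{j-1}+c_j=u_j+b_j$, the estimate \eqref{trans} gives
\begin{align}\label{first}
Q_{j+1}(a_{j-1}+z_j)=Q_{j+1}u_j+Q_{j+1}b_j+n_j+O(\eta\,\omega_j).
\end{align}
By Lemma \ref{welldef} and property (b), up to errors of Euclidean length at most $3\eta r$, the vector $a_{j-1}$ equals $\hat b_j+h_j$ and the vector $z_j$ equals $(b_j-\hat b_j)+(u_j-h_j)$. We use $|\hat b_j|\le mr$, $|h_j|+|z_j|\le Cr$ and the antisymmetry of $\beta_{j+1}$ to obtain
\begin{align}\label{second}
\beta_{j+1}(a_{j-1},z_j)=\beta_{j+1}(\hat b_j,b_j)+\beta_{j+1}(\hat b_j,u_j-h_j)+O\big(\kappa_{j+1}r^2(1+m\eta)\big).
\end{align}
The last term is $O(\eta\,\omega_j)$, because $m\eta\ge1$.

\textbf{Step 3: the loops.} For $j\in J$ we have $\beta_{j+1}(\hat b_j,b_j)=\beta_{j+1}(T_j\ell_{j-1},T_j\ell_j)$. This vanishes on the first and third sides of the triangle, where $\ell_{j-1}$ and $\ell_j$ are parallel. For each of the $m$ steps on the second side, it equals $m\beta_{j+1}(T_jx_J,T_jx_J')$.

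Let $S_J$ be the sum of the $s_l$ over all $l$ with $l,l+1\in J$. If $j-1,j\in J$, then
\begin{align*}
T_j-\Pi_j=\Pi_j(T_{j-1}-\Pi_{j-1})+\Pi_j(\Pi_{j-1}-\Pi_j).
\end{align*}
By Lemma \ref{sums} and induction, $|T_j-\Pi_j|\le2S_J/r$, and hence $|T_j-\Pi_J|\le4S_J/r$ for all $j\in J$. Also $\|\beta_J\|\le2\bar\mu^2\le C\tau^2/r^2$. On the second side of the triangle we have $j+1\in J$, so that
\begin{align*}
\|\beta_{j+1}(T_jx_J,T_jx_J')-\beta_J(x_J,x_J')\|\le r^2\sum_{l,\,l+1\in J}\|\beta_l-\beta_{l+1}\|+C\tau^2\frac{S_J}r .
\end{align*}
We sum over all steps and windows, using Lemma \ref{sums} and $\sum_JS_J\le2L$. This gives
\begin{align}\label{loops}
\sum_j\beta_{j+1}(\hat b_j,b_j)=m^2\sum_J\beta_J(x_J,x_J')+O(\Gamma\tau^2).
\end{align}

\textbf{Step 4: the fluctuation.} Define $W=\sum_jn_j+\sum_J\tilde n_J$, where
\begin{align*}
\tilde n_J=\sum_{j\in J}\Big(Q_{j+1}b_j+\tfrac12\beta_{j+1}(\hat b_j,u_j-h_j)\Big)+\frac{m^2}2\Big(\beta_J(x_J,x_J')-\E\,\beta_J(x_J,x_J')\Big).
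\end{align*}
Insert \eqref{expand} and \eqref{first}--\eqref{loops} into \eqref{sum}, and compare with \eqref{target}. Since $\sum_j\omega_j\le C\tau$, we get
\begin{align*}
z'=c'+W+O(\eta\tau+\Gamma\tau^2).
\end{align*}
For small $t'$, the error is $O(\eta\tau)$.

The $n_j$ are martingale differences. The $\tilde n_J$ are independent, and they are centered because the first sum in their definition is odd in $\xi_J$. So $\E W=0$. By \eqref{trans} and $b_j\in mK_j$, we have
\begin{align*}
\|n_j\|\le4M\omega_j,\qquad\|\tilde n_J\|\le\Lambda\sum_{j\in J}\omega_j+C\|U_J\| .
\end{align*}
The sum of all these norms is at most $\Lambda\tau$, which bounds $\|W\|$. In particular, the sum of the Euclidean norms is at most $\Lambda L$. Each $n_j$ and each $\tilde n_J$ has Euclidean norm at most $\Lambda r$. Hence
\begin{align*}
\E|W|^2\le2\sum_j\E|n_j|^2+2\sum_J\E|\tilde n_J|^2\le\Lambda rL. &\qedhere
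\end{align*}
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{DHG}}

\begin{proof}[Proof of Proposition \ref{step}]
Consider a complete run and a target $c'\in K'$. Let $\Lambda_0$ be a constant of type $\Lambda$ for which Proposition \ref{total} holds. By Chebyshev's inequality, the event $\Omega=\{|W|\le\eta L\}$ fails with probability
\begin{align*}
\pi\le\frac{\Lambda_0r}{\eta^2L}.
\end{align*}
Since $\Lambda_0$ does not depend on $\bar L$, we can choose $\bar L$ so large that $\pi\le\frac12$ and $2\Lambda_0\pi\le\eta$. We use the signing of section 3.2 conditioned on $\Omega$.

Property (a) holds with $\rho'=\Lambda L$. Proposition \ref{total} in the Euclidean norm gives $|z'-c'|\le C\eta L\le C\eta r'$ on $\Omega$, which is (b).

To prove (c), let $\|\cdot\|_0$ be a Lie norm with $\|K'\|_0\le t'$. Put $\lambda=t'/\|K'\|_0\ge1$ and $\|x\|=\max\{\lambda\|x\|_0,|x|\}$. This is a Lie norm, and it satisfies \eqref{tau} with $\tau=t'$. Since $\E W=0$, we have
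\begin{align*}
\|\E[W\mid\Omega]\|=\frac{\|\E[W\mathbf 1_{\Omega^c}]\|}{1-\pi}\le2\pi\Lambda_0t'\le\eta t' .
\end{align*}
Thus $\|z'\|\le\Lambda t'$ and $\|\E[z'\mid\Omega]-c'\|\le C\eta t'$. Dividing by $\lambda$ gives (c) for $\|\cdot\|_0$.

Together with Lemma \ref{range}, this shows that complete runs are $(k+1)$-blocks for the parameters $\eta'=C_*\eta$, $M'=\Lambda$, $t'$, $r'$ and $\rho'$. Here $C_*$ depends only on $d$.

What is left after the last complete run consists of at most one incomplete run, fewer than $3m$ of the $k$-blocks, and the old remainder. Sign the run and the blocks with target $0$, and the old remainder as in $P_k$. By Proposition \ref{total} and \eqref{prod}, all partial products of this signing lie in $\Lambda LB$. Increasing $\rho'$ if necessary, we obtain $P_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from Example \ref{zero} with $\eta=C_*^{-d}/16$, and apply Proposition \ref{step} $d$ times. We obtain a parameter set with $\eta=\frac1{16}$ and property $P_d$, which depends only on $d$. The range of a $d$-block contains $rB$.

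We sign the $d$-blocks in order. Suppose that the product $X$ of the blocks signed so far satisfies $|X|\le r$. Give the next block the target $-X$, and fix any outcome of its random signing, with product $z$. By (b) and \eqref{BCH}, for small $\delta$,
\begin{align*}
|X*z|\le\eta r+Cr^2\le r .
\end{align*}
So the product lies in $rB$ at the end of every block. Sign the remainder as in $P_d$. By (a) and \eqref{prod}, all partial products of the whole sequence have norm at most $2(r+\rho)=2(\bar r+\bar\rho)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DHG}]
We first claim that for every neighbourhood $\mathcal U$ of $1$ there is a neighbourhood $\mathcal V$ such that every finite sequence in $\mathcal V$ can be given exponents $\pm1$ with all partial products in $\mathcal U$. For Lie groups, this follows from Theorem \ref{main}.

In general, choose an open neighbourhood $\mathcal O$ of $1$ with $\mathcal O\mathcal O\subset\mathcal U$. By the Gleason--Yamabe theorem (see \cite{T}), there are an open subgroup $G'$ of $G$ and a compact normal subgroup $H\subset\mathcal O$ of $G'$ such that $G'/H$ is a Lie group. Apply the claim in $G'/H$ to the image of $\mathcal O\cap G'$, and let $\mathcal V$ be the preimage of the resulting neighbourhood. The partial products then lie in $\mathcal OH\subset\mathcal U$, which proves the claim.

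Since $G$ is metrizable, it has a base at $1$ of compact symmetric neighbourhoods $\mathcal U_l$, $l\ge0$, with $\mathcal U_{l+1}\mathcal U_{l+1}\subset\mathcal U_l$. Let $\mathcal V_l$ correspond to $\mathcal U_l$, and choose $n_1<n_2<\cdots$ with $g_n\in\mathcal V_l$ for $n>n_l$. Sign each stretch $n_l<n\le n_{l+1}$ by the claim, and the first $n_1$ terms arbitrarily. For $n\ge n_l$, the $n$-th partial product $Y_n$ satisfies
\begin{align*}
Y_n\in Y_{n_l}\,\mathcal U_l\,\mathcal U_{l+1}\cdots\mathcal U_{l'}\subset Y_{n_l}\,\mathcal U_{l-1}
\end{align*}
for some $l'\ge l$. So $(Y_n)$ is relatively compact, and any two cluster points $Y,Y'$ satisfy $Y^{-1}Y'\in\mathcal U_{l-1}\mathcal U_{l-1}$ for all $l$. Hence $(Y_n)$ converges.
\end{proof}

\begin{example}\label{counter}
\begin{enumerate}
\item Let $G$ be the compact group given by a product of circles indexed by all sequences $\sigma\in\{\pm1\}^{\mathbb N}$, and let $g_n=(e^{i\sigma_n/n})_\sigma$. Then $g_n\to1$. For any signs $\eps$, the product diverges in the coordinate $\sigma=\eps$.

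\item On the torus $(\R/2\pi\Z)^2$, consider the area-preserving maps $g_{n,a}(x,y)=(x+\pi/n,\ y+a\cos nx)$. A direct computation shows that
\begin{align*}
g_{n,a}^{\pm1}(x,y)=(x\pm\pi/n,\ y+a\cos nx).
\end{align*}
Form a sequence whose $n$-th stretch consists of $2^n$ maps $g_{n,a}$, with $a$ alternating between $2^{-n}$ and $-2^{-n}$. This sequence tends to the identity in $C^\infty$. Whatever its exponent, each map in the $n$-th stretch changes the sign of $\cos nx$. The product of the stretch therefore sends $(0,0)$ to a point with second coordinate $\pm1$. So these products do not tend to the identity, and no choice of exponents makes the infinite product converge, even in the group of homeomorphisms.
\end{enumerate}
\end{example}

\section{Applications}

\subsection{Polygonal paths with bounded signature}

For a piecewise linear path $x$ in $\R^p$, let
\begin{align*}
\mathbf X^l_{s,t}=\int_{s<u_1<\cdots<u_l<t}dx_{u_1}\otimes\cdots\otimes dx_{u_l}
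\end{align*}
be the $l$-th level of its signature. If the steps of $x$ are $\eps_iv_i$, then \eqref{BG} bounds the first level. It gives no bound on the second, since a bounded path can enclose an area proportional to its number of steps. Theorem \ref{main} allows us to balance any finite number of levels with the same signs.

\begin{prop}
For all $p$ and $N$ there is a constant $C_{p,N}$ with the following property. For any $\delta>0$ and any $v_1,\dots,v_n\in\R^p$ of length at most $\delta$, there are signs such that the polygonal path with steps $\eps_1v_1,\dots,\eps_nv_n$ satisfies
\begin{align*}
|\mathbf X^l_{s,t}|\le C_{p,N}\,\delta^l\qquad\text{for all }s<t\text{ and }l\le N .
\end{align*}
\end{prop}

\begin{proof}
Both sides scale in the same way under dilations, so we may take $\delta$ equal to a small constant depending on $p$ and $N$. Let $G$ be the free nilpotent group of step $N$ over $\R^p$. By Chen's identity (\cite[Chapter 7]{FV}), the truncated signature of the first $i$ steps is $e^{\eps_1v_1}\cdots e^{\eps_iv_i}\in G$. With the signs of Theorem \ref{main}, the truncated signature $\mathbf X_{0,t}$ therefore stays in a fixed compact set for all $t$. So does $\mathbf X_{s,t}=\mathbf X_{0,s}^{-1}\mathbf X_{0,t}$.
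\end{proof}

The power $\delta^l$ is optimal, since a single step $v$ has $l$-th level $v^{\otimes l}/l!$.

\subsection{Rounding products of unitary matrices}

Suppose that the angles $\phi_j$ in a product of $n$ unitary matrices $e^{i\phi_jH_j}$ must be rounded to multiples of $\delta$. Rounding to the nearest multiple can give an error of order $n\delta$. Independent random rounding typically gives $\sqrt n\,\delta$; see \cite{H} for this effect in quantum circuits. For matrices of a fixed size, the dependence on $n$ can be removed.

\begin{prop}
Let $H_1,\dots,H_n$ be Hermitian $p\times p$ matrices of operator norm at most $1$, let $\phi_1,\dots,\phi_n\in\R$, and let $\delta>0$. Then there are $\psi_j\in\delta\Z$ with $|\psi_j-\phi_j|\le\delta$ such that
\begin{align*}
\max_{l\le n}\big\|e^{i\psi_1H_1}\cdots e^{i\psi_lH_l}-e^{i\phi_1H_1}\cdots e^{i\phi_lH_l}\big\|_{\rm op}\le C_p'\,\delta ,
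\end{align*}
where $C_p'$ depends only on $p$.
\end{prop}

\begin{proof}
We may assume that $\delta$ is small. Following Lov\'asz, Spencer and Vesztergombi (\cite{LSV}), we remove one binary digit at a time. First round all angles down to $2^{-b}\delta\Z$, where $2^b\ge n$. This changes each partial product by at most $\delta$.

Suppose now that all angles lie in $h\Z$, where $h=2^{-a}\delta$ and $a\ge1$. Let $Y_l$ be the current partial products, with $Y_0=1$. Set $v_j=ihY_{j-1}H_jY_{j-1}^{-1}$ if the $j$-th angle is an odd multiple of $h$, and $v_j=0$ otherwise. If we add $\eps_jh$ to each odd angle, then all angles lie in $2h\Z$, and $Y_l$ is replaced by
\begin{align*}
e^{\eps_1v_1}\cdots e^{\eps_lv_l}\,Y_l .
\end{align*}
Twice the operator norm is a Lie norm on $\mathfrak u(p)$, and $\|v_j\|_{\rm op}\le h$. By Theorem \ref{main}, we can choose the signs so that every $Y_l$ moves by at most $C_{p^2}h$.

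We do this for $a=b,b-1,\dots,1$, and the errors form a geometric series. Each angle stays in the interval between consecutive multiples of $\delta$ in which it started.
\end{proof}

\section{Appendix}

The following standard facts were used in Lemmas \ref{range} and \ref{sums}.

\begin{lemma}\label{app}
Let $Z_1,\dots,Z_n$ be bodies in a Euclidean space of dimension $d$, and let $Z=\sum_iZ_i$.
\begin{enumerate}
\item[(i)] For every norm, $\sum_i\|Z_i\|\le d\,\|Z\|$.
\item[(ii)] If $Z_i\supset s_iB_{F_i}$ with $\dim F_i=k+1$ for all $i$, and $s=\sum_is_i$, then $Z\supset(s/d)B_F$ for some subspace $F$ of dimension $k+1$.
\item[(iii)] If $\Pi,\Pi'$ are orthogonal projections of equal rank, then $|\Pi'(1-\Pi)|=|(1-\Pi')\Pi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Auerbach's lemma, there are linear functionals $\lambda_1,\dots,\lambda_d$ of norm one with $\|x\|\le\sum_l|\lambda_l(x)|$. By symmetry, for each $l$ we have $\sum_i\sup_{Z_i}|\lambda_l|=\sup_Z\lambda_l\le\|Z\|$. Now sum over $l$.

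(ii) Let $T=\sum_is_iP_i$, where $P_i$ is the orthogonal projection onto $F_i$. Then $TB\subset Z$. The eigenvalues of $T$ lie in $[0,s]$ and add up to $(k+1)s$. The $k$ largest contribute at most $ks$, so the next one is at least $s/d$. Take for $F$ the span of eigenvectors for the $k+1$ largest eigenvalues.

(iii) We may assume that the ranges $E,E'$ are nonzero. The maps $\Pi':E\to E'$ and $\Pi:E'\to E$ are adjoint to each other, and the two spaces have the same dimension. So they have the same smallest singular value $\sigma$. By Pythagoras' theorem, $(1-\Pi')\Pi$ and $(1-\Pi)\Pi'$ both have norm $\sqrt{1-\sigma^2}$. The adjoint of the latter is $\Pi'(1-\Pi)$.
\end{proof}

\end{document}
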